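\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title[A Gamete Condition for $k$ Recombinations]{A Gamete Condition for $k$ Recombinations: Minimum Ancestral Recombination Graphs are Fixed Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimum recombination problem asks how few single-crossover recombinations are needed to derive a set of binary sequences under the infinite sites model. We prove that this NP-hard problem is fixed parameter tractable. For $n$ sequences on $m$ sites, a history with at most $k$ recombinations can be found, or ruled out, in time $2^{O(k^2\log k)}(nm)^{O(1)}$. This holds whether or not the ancestral sequence is known.

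When the ancestral sequence is known, we also extend the classical gamete condition from zero recombinations to any number: $k$ recombinations suffice for the input if and only if they suffice for every set of at most $f(k)=2^{O(k^2\log k)}$ sites. The conflicts therefore form a hypergraph of bounded rank, and correcting the data to fit $k$ recombinations is fixed parameter tractable as well.
\end{abstract}

\maketitle

\section{Introduction}

A basic task in population genetics is to explain a sample of chromosomes by a genealogy, that is, a history of events producing every sampled sequence from one ancestor. Under the \emph{infinite sites} model each site changes state at most once in this history, so the data are binary. If mutation is the only kind of event, the genealogy is a tree, known as a perfect phylogeny. A classical theorem says when such a tree exists.

\begin{theorem}[Gamete Conditions \cite{EJM76,Gu91}]\label{thm:gamete}
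Binary sequences have a perfect phylogeny exactly when no two sites show all of $00,01,10,11$. They have one with an all-zero root exactly when no two sites show all of $01,10,11$.
\end{theorem}

Real samples often fail this test because of \emph{recombination}, which joins a prefix of one sequence to a suffix of another. The genealogy is then an \emph{ancestral recombination graph} (ARG). Finding an ARG with the fewest recombinations is a problem that goes back to Hudson and Kaplan \cite{HK85} and Hein \cite{He90}, and it is the central subject of Gusfield's book \cite{Gu14}. It is NP-hard \cite{WZZ01,BS07a}. Myers and Griffiths \cite{MG03} give lower bounds. Gusfield, Eddhu and Langley \cite{GEL04} and Gusfield \cite{Gu05} give polynomial algorithms for data that can be derived with disjoint recombination cycles. Song and Hein \cite{SH05} and Lyngs\o, Song and Hein \cite{LSH05} give exact methods for small inputs, and Ignatieva et al.\ \cite{ILJH21} give a heuristic for larger ones.

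This paper addresses two questions about data that need only a few recombinations. Can we decide whether $k$ recombinations suffice in time $g(k)(nm)^{O(1)}$, for some function $g$? If they do not suffice, is there a set of sites, of size depending only on $k$, that shows it? To our knowledge both questions have been open.

The closest earlier results concern models that ignore the order of the sites. Bordewich and Semple \cite{BS07b} prove fixed parameter tractability for combining two trees into a network, and van Iersel, Kelk and Scornavacca \cite{IKS16} do so for a bounded number of trees or for trees of bounded degree. Kelk and Scornavacca \cite{KS14} prove it for softwired clusters. Their problem is the variant of ours in which the root is known and one event may switch between its two parents arbitrarily often \cite{IK11}. That variant can behave very differently from the single-crossover problem. With an all-zero root, the sequences $1010\cdots10$, $0101\cdots01$ and $11\cdots1$ need one such event, but they need $m-1$ single crossovers.

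Our second question is modeled on the work of Lam, Gusfield and Sridhar \cite{LGS11}, who extend Theorem~\ref{thm:gamete} in another direction, to three states. They solve small sets of characters separately and piece the solutions together. Their arguments rest on the fact that every row has a state in every character, so that rows serve as witnesses forcing the local structure. The resulting small obstruction sets then give an algorithm through hitting sets. This plan does not always work: with eight states, obstruction sets can be arbitrarily large \cite{IJK19}. For recombination, we answer the first question in full, and the second for a known ancestral sequence, by

\begin{enumerate}
\item showing that, after a standard reduction, any two ARGs with few recombinations share all but $O(k)$ of their mutation edges between input sequences (Section~\ref{sec:structure}),
\item giving a test on pairs of sites that places the breakpoints once those edges are known (Section~\ref{sec:test}),
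\item finding the exceptional edges by a hitting set search, which returns an ARG or, for a known ancestral sequence, a small obstruction set (Section~\ref{sec:search}), and
\item applying the obstruction sets to the correction of erroneous data (Section~\ref{sec:conflict}).
\end{enumerate}

\section{Ancestral Recombination Graphs and Path Systems}

The input is a nonempty set $S$ of $n$ distinct binary sequences, called \emph{rows}, on a linearly ordered set $\CC$ of $m$ \emph{sites}. The state of a sequence $u$ at site $c$ is $u[c]$. We write $u\le v$ if $u[c]\le v[c]$ for all $c$. For $U\subseteq\CC$, we write $u|U$ for the restriction of $u$ to $U$, and $S|U$ for the set of restricted rows, with duplicates identified.

\begin{definition}
An \emph{ARG} is a finite directed acyclic graph, with parallel edges allowed, whose nodes are labeled by binary sequences on $\CC$ subject to the following rules.
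\begin{enumerate}
\item One node, the \emph{root}, has no incoming edge. Every other node has one (a \emph{tree node}) or two (a \emph{recombination node}).
\item An edge entering a tree node is a \emph{tree edge}. A site \emph{mutates} on a tree edge if the labels of its ends differ at that site. Each site mutates on at most one edge.
\item A recombination node has a \emph{left} and a \emph{right} incoming edge, and a \emph{breakpoint} dividing $\CC$ into a prefix and a suffix, either of which may be empty. It inherits the prefix of its label along the left edge and the suffix along the right edge.
\end{enumerate}
It is a \emph{$k$-ARG for $S$} if it has at most $k$ recombination nodes and every row labels some node.
\end{definition}

Some authors require rows to label leaves, or allow mutations on edges entering recombination nodes. Attaching leaves and subdividing edges shows that these conventions give the same minimum.

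In the \emph{rooted problem} the ancestral sequence is known. After renaming states it is the all-zero sequence $\zero$, and every $k$-ARG is required to have root label $\zero$. In the \emph{unrooted problem} the root label is arbitrary. Statements that name neither problem hold for both.

The root's state at a site is \emph{ancestral}, and the other state is \emph{derived}. The \emph{lineage} of a node at site $c$ is the path from that node back to the root along the edges by which $c$ is inherited. The following is immediate.

\begin{observation}\label{obs:lineage}
A node has the derived state at $c$ if and only if its lineage at $c$ contains an edge on which $c$ mutates.
\end{observation}

If $S$ has a $k$-ARG, then so does every nonempty subset of $S$ and every $S|U$. We call $U$ an \emph{obstruction set} if $S|U$ has no $k$-ARG.

We use the standard cleaning rule \cite{MG03,Gu14}. In the rooted problem, a site is \emph{trivial} if at most one row has state $1$ there. In the unrooted problem, it is trivial if one of the two states occurs in at most one row. Deleting a trivial site does not affect the existence of a $k$-ARG: to restore the site, give every node the common state ($0$ in the rooted problem) and attach one leaf for the exceptional row, if there is one. We call $S$ \emph{reduced} if it has no trivial site.

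\begin{definition}
A \emph{path system} for $S$ is a collection $\Phi$ of vertex-disjoint paths with vertex set $S$, such that each site distinguishes the two ends of at most one edge of $\Phi$. That edge \emph{carries} the site. A single row counts as a path. The system is \emph{increasing} if its paths are directed so that $u\le v$ for every edge $u\to v$.
\end{definition}

In outline, a reduced input with a $k$-ARG has a path system with $O(k)$ paths, and the ARG uses all but $O(k)$ edges of any such system. If we knew the exceptional edges, we could delete them and contract the remaining paths, leaving a graph of size $O(k)$. For each possible graph we either place the breakpoints or find $2k+2$ sites that defeat our placement rule. If every graph is defeated, one of these sites lies on an exceptional edge, and we branch on that edge. This gives the two main theorems.

\begin{theorem}\label{thm:fpt}
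In both the rooted and the unrooted problem, one can construct a $k$-ARG for $S$, or determine that none exists, in time $2^{O(k^2\log k)}(nm)^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:local}
There is a function $f(k)=2^{O(k^2\log k)}$ such that, in the rooted problem, $S$ has a $k$-ARG if and only if $S|U$ has one for every set $U$ of at most $f(k)$ sites. If $S$ has no $k$-ARG, an obstruction set of at most $f(k)$ sites can be found within the time bound of Theorem~\ref{thm:fpt}.
\end{theorem}

For $k\le1$, asymptotic bounds in $k$ are to be read as constants.

\begin{example}\label{ex:lower}
The argument of Hudson and Kaplan \cite{HK85} shows that $f(k)\ge 2k+2$. Take $k+1$ disjoint pairs of consecutive sites. For each pair, take three rows that read $01$, $10$, $11$ on the pair and are zero elsewhere. Two sites with no breakpoint between them have the same lineages, so each pair needs a breakpoint of its own. If any site is deleted, its partner needs no recombination and each of the other $k$ pairs needs just one.
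\end{example}

\section{Structure of ARGs with Few Recombinations}\label{sec:structure}

Fix a topological order of an ARG for $S$. Each of the following operations gives a smaller ARG for $S$, with the same root label and no new recombination nodes.
\begin{enumerate}
\item[(a)] If two nodes have the same label, delete the later one and transfer its outgoing edges to the earlier one.
\item[(b)] Delete a sink whose label is not a row.
\item[(c)] Suppress a tree node whose label is not a row, if it has exactly one outgoing edge and that edge is a tree edge.
\end{enumerate}
By Observation~\ref{obs:lineage}, the head of an edge with a mutation differs from all earlier nodes, so (a) never deletes it.

An ARG is \emph{tidy} if none of these operations applies. In a tidy ARG we identify each row with the node it labels. A row is \emph{pendant} if it is both a sink and a tree node. Some site mutates on the edge entering a pendant row, and no other row has the derived state at that site.

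The next lemma is a form of the familiar decomposition of a network into the sides of its generator \cite{KS14,IKS16}.

\begin{lemma}\label{lem:paths}
Let $N$ be a tidy $k$-ARG for $S$ with $p$ pendant rows. In polynomial time one can find a path system $\Phi(N)$ for $S$ with at most $5k+2p+1$ paths, each a directed path of tree edges of $N$. It is increasing if the root is $\zero$, or if the first row in a topological order of $N$ is $\zero$. If $S$ is reduced, then $p=0$.
\end{lemma}

\begin{proof}
Call a node \emph{key} if it is the root, a recombination node, a parent of a recombination node, a pendant row, or the tail of two or more tree edges. There are at most $1+3k+p$ nodes of the first four kinds. The tree edges form a forest. A tree node that is a leaf of this forest is pendant or is a parent of a recombination node, so there are at most $2k+p$ such leaves. Hence there are at most $2k+p$ nodes of the fifth kind, and at most $5k+2p+1$ key nodes in all.

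A node that is not key is a tree node with exactly one outgoing edge, which is a tree edge. By (c) it is a row. Let $\Phi(N)$ consist of all edges that lead from a non-key node to a row. These edges form disjoint directed paths on $S$, and each site mutates on at most one of them. The last row of a path is either key, or its only child is a tree node that is not a row and is therefore key. Different paths give different key nodes in this way, which proves the bound.

If the root is $\zero$, every mutation changes $0$ to $1$. Suppose instead that the first row is $\zero$. This row precedes the head of every edge of $\Phi(N)$, so it has the ancestral state at every site carried by such an edge. Again these mutations change $0$ to $1$. Finally, a pendant row would give a trivial site.
\end{proof}

Call two rows \emph{partners} if, at some site, they are the only rows having one of the states.

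\begin{lemma}\label{lem:partners}
If $S$ is reduced and has a $k$-ARG, then each row has at most $10k+4$ partners.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:paths} there is a path system with at most $5k+1$ paths. Let $y$ be a partner of $x$. If $y$ had two neighbors in the system, both different from $x$, one site would distinguish $y$ from both. So $y$ is an end of a path or a neighbor of $x$.
\end{proof}

We now show that a path system with few paths is almost unique. Every edge is witnessed by a site, and that site assigns a state to every row. This restricts the cycles that two systems can form together. The proof uses the usual cactus structure of cuts of size two.

\begin{lemma}\label{lem:two}
Let $\Phi$ and $\Phi'$ be path systems for $S$ with $w$ and $w'$ paths. Ignoring directions, at most $4(w+w')$ edges belong to exactly one of them.
\end{lemma}

\begin{proof}
Let $H$ be the simple graph on $S$ formed by the edges of both systems. Each site divides $S$ by state, and this cut contains at most one edge of each system. Since the rows are distinct, every edge of $H$ lies in such a cut. A shared edge is the only edge of its cut, so it lies on no cycle.

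Contract the shared edges to obtain a graph $H'$ with $a$ vertices and $b$ edges. We must bound $b$. The graph $H'$ is simple, because no contracted edge lies on a cycle. Each vertex of $H'$ is a common subpath of the two systems, so it has degree at most four. Every edge of $H'$ still lies in a cut of size at most two, and
\[
b=(a-w)+(a-w').
\]

Call two vertices of $H'$ equivalent if no cut of size at most two separates them. Identify each class to a point, and let $H''$ be the resulting multigraph, with $r$ vertices. It has $b$ edges and no loops. Any two of its vertices are separated by a cut of size at most two, so they are not joined by three edge-disjoint paths. Hence the cycles of $H''$ are pairwise edge-disjoint.

Let $\gamma$ be the number of cycles of $H''$, and $t$ the number of length two. Deleting one edge from each cycle leaves a forest, so $b-\gamma\le r$. Also $\gamma\le b/2$ and $\gamma\le t+(b-2t)/3$. Therefore
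\[
b\le 2r\qquad\text{and}\qquad 2b\le 3r+t.
\]
Since $H'$ is simple, both edges of a cycle of length two meet a class with more than one vertex. Such classes contain at most $2(a-r)$ vertices, so $2t\le 8(a-r)$. It follows that $2b\le 4a-r$. Substituting $b=2a-w-w'$ gives $r\le 2(w+w')$, and so $b\le4(w+w')$.
\end{proof}

A site \emph{lies on} a path $K$ of a system if an edge of $K$ carries it. A site that lies on no path is \emph{free}. If $c$ does not lie on the path $L$, then all rows of $L$ have the same state at $c$, which we denote by $L[c]$.

\begin{lemma}\label{lem:separate}
For any two paths $K$ and $L$ of a path system, there is a set of at most two sites on which every row of $K$ differs from every row of $L$.
\end{lemma}

\begin{proof}
For a site $c$ on $K$, the rows of $K$ with state $L[c]$ form a subpath. If two of these subpaths are disjoint, the two sites suffice. Otherwise the subpaths have a common row, so some $x\in K$ agrees with $L$ at all sites on $K$. By symmetry we may also assume that some $y\in L$ agrees with $K$ at all sites on $L$. A site distinguishing $x$ from $y$ then lies on neither path, and this one site suffices.
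\end{proof}

\section{The Two-Site Test}\label{sec:test}

Throughout this section, $\Phi$ is an increasing path system for $S$ with $w$ paths.

\subsection{Templates and layouts}

A template describes an ARG in which each path of $\Phi$ has been contracted to a node. It records the order of the breakpoints but not their positions.

\begin{definition}
A \emph{template} is a finite directed acyclic graph, with parallel edges allowed, with the following data.
\begin{enumerate}
\item There is one root. All other nodes have indegree one or two, and at most $k$ have indegree two.
\item Each path $K$ of $\Phi$ has its own \emph{marked} node $\nu_K$, of indegree one. The edges leaving $\nu_K$ are the \emph{ports} of $K$.
\item Each node of indegree two has a left edge, a right edge, and a \emph{threshold} $\theta\in\{0,\dots,k+1\}$.
\end{enumerate}
The numbers $1,\dots,k+1$ are called \emph{strips}. In strip $i$, a node of indegree two \emph{chooses} its left edge if $i\le\theta$, and its right edge otherwise. A node of indegree one always chooses its incoming edge. The \emph{lineage} of a path $L$ in strip $i$ follows chosen edges from $\nu_L$ back to the root. We write $D_i(e)$ for the set of paths whose lineage in strip $i$ contains the edge $e$.
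\end{definition}

\begin{definition}
A \emph{layout} of $C\subseteq\CC$ is a nondecreasing map $\sigma$ from $C$ to the strips. It is \emph{valid} for a template if one can choose a row $h(e)\in K$, for every path $K$ and every port $e$ of $K$, so that the following hold for each $c\in C$, with $i=\sigma(c)$.
\begin{enumerate}
\item[(T1)] If $c$ is free, there is a state $s$ such that $\{L: L[c]=s\}$ is empty or equals $D_i(e)$ for some edge $e$. In the rooted problem we require $s=1$.
\item[(T2)] Suppose $c$ lies on $K$, and let $L\ne K$. If $L\in D_i(e)$ for a port $e$ of $K$, then $L[c]=h(e)[c]$. If there is no such port, then $L[c]=0$.
\end{enumerate}
\end{definition}

The row $h(e)$ is the point at which the edge $e$ leaves the path $K$. Every restriction of a valid layout is valid, and there is a local converse.

\begin{lemma}\label{lem:pairs}
A layout is valid if and only if its restriction to every set of at most two sites is valid. Validity can be tested, and suitable rows $h(e)$ found, in polynomial time.
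\end{lemma}

\begin{proof}
Conditions that do not mention $h$ concern one site each. Every other condition comes from one site and confines one row $h(e)$ to an initial or final segment of its path. Segments of a path have a common row if every two of them do.
\end{proof}

The next two lemmas relate layouts to ARGs.

\begin{lemma}\label{lem:sound}
From a template and a valid layout of $\CC$, one can construct a $k$-ARG for $S$ in polynomial time.
\end{lemma}

\begin{proof}
Replace each $\nu_K$ by a copy of the directed path $K$. The edge entering $\nu_K$ now enters the first node of the copy, and each port $e$ leaves from the copy of $h(e)$. At a node with threshold $\theta$, let the prefix consist of the sites $c$ with $\sigma(c)\le\theta$.

A site carried by an edge of $\Phi$ gets ancestral state $0$ and mutates on the copy of that edge. Subdivide every edge of the template. A free site gets ancestral state $1-s$, with $s$ as in (T1). It mutates on the upper half of the edge $e$ given by (T1), or nowhere if the set in (T1) is empty. These choices determine all labels.

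We check by Observation~\ref{obs:lineage} that the copy of a row $y\in L$ has label $y$. At a free site this is (T1). At a site $c$ on $L$, the lineage meets the mutation exactly when $y$ comes after the edge carrying $c$, that is, when $y[c]=1$. At a site $c$ on $K\ne L$, it meets the mutation exactly when it reaches $K$ through a port $e$ with $h(e)[c]=1$. By (T2), this happens exactly when $y[c]=1$.
\end{proof}

An ARG for $S|U$ \emph{follows} the edge $u\to v$ of $\Phi$ if it has a tree edge from a node labeled $u|U$ to a node labeled $v|U$.

\begin{lemma}\label{lem:complete}
Let $C\subseteq U\subseteq\CC$. Suppose a $k$-ARG for $S|U$ follows every edge of $\Phi$ that carries a site of $C$. Then some template has a valid layout of $C$.
\end{lemma}

\begin{proof}
Call an edge of $\Phi$ \emph{active} if it carries a site of $C$. Restrict all labels to $C$, and apply operation (a) until the labels are distinct. This operation never deletes the head of an edge with a mutation. So for every active edge $u\to v$ there is still a tree edge from the node $u|C$ to the node $v|C$.

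Fix a path $K$. Let $v_0$ be the node of its first row, and let $v_1,\dots,v_q$ be the nodes of the heads of its active edges, in order. The ends of an inactive edge agree on $C$, so $v_0v_1\cdots v_q$ is a path of tree edges. Add a node $\nu_K$ with the same label as $v_0$, by subdividing $v_0v_1$ if $q>0$, and as a new child of $v_0$ if $q=0$. Let $P_K$ be the path $\nu_Kv_1\cdots v_q$.

The paths $P_K$ are disjoint, since the only edge entering $v_j$, for $j\ge1$, has a mutation at a site on $K$. Each $P_K$ is entered only at $\nu_K$. The sites that mutate on it are exactly the sites of $C$ on $K$, and they have ancestral state $0$.

Contract each $P_K$ to the node $\nu_K$. The graph stays acyclic, because $P_K$ is entered only at its first node. The breakpoints divide $C$ into at most $k+1$ intervals. Number these from left to right to define $\sigma$ and the thresholds. For a port $e$ of $K$, let $h(e)$ be a row of $K$ whose restriction labeled the tail of $e$ before the contraction.

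If $c$ does not lie on $L$, then the node $\nu_L$ had state $L[c]$, and its lineage at $c$ contracts to the lineage of $L$ in strip $\sigma(c)$. A free site mutates on an uncontracted edge or not at all, so Observation~\ref{obs:lineage} gives (T1), with $s$ the derived state. For $c$ on $K$, the lineage meets the mutation exactly when it reaches $P_K$ at a node with state $1$ at $c$. This gives (T2).
\end{proof}

\subsection{Placing the breakpoints}

There can be on the order of $m^k$ layouts, so we cannot try them all. We would like to move each breakpoint as far right as possible, in the spirit of the maximal splits of Lyngs\o, Song and Hein \cite{LSH05}. The difficulty is that moving a site to another strip may change what it demands of $h(e)$, and the new demand may conflict with a site far to the right. The following property prevents this, by supplying a witness common to neighboring strips.

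\begin{definition}
A template is \emph{tight} if, for every edge $e$, the strips $i$ with $D_i(e)\neq\emptyset$ form an interval, and $D_i(e)\cap D_{i+1}(e)\ne\emptyset$ whenever $i$ and $i+1$ both lie in this interval.
\end{definition}

Tightness is related to the restriction, used by McVean and Cardin \cite{MC05} as an approximation, that only lineages with overlapping ancestral material may merge. Here it loses nothing.

\begin{lemma}\label{lem:family}
In time $(k+w+1)^{O(k+w)}$ one can list a family $\mathcal F$ of tight templates such that any layout valid for some template is valid for a member of $\mathcal F$.
\end{lemma}

\begin{proof}
Start with any template. Repeatedly delete unmarked sinks, and suppress unmarked nodes of indegree and outdegree one. A deleted edge has $D_i(e)=\emptyset$ in every strip, and two merged edges have the same sets $D_i$. So valid layouts remain valid. Suppose the result has $V$ nodes, of which $k'\le k$ have indegree two. It has $V-1+k'$ edges, and each unmarked node of indegree one has outdegree at least two. Hence $V-1+k'\ge2(V-1-w-k')$, which gives $V\le3k+2w+1$.

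There are $(k+w+1)^{O(k+w)}$ templates of this size. We turn each such template $G$ into a tight template $G^\circ$, and let $\mathcal F$ consist of the results.

For a non-root node $v$, let $A(v)$ be the set of strips in which $v$ lies on some lineage. Say that $i$ and $i+1$ are \emph{linked at $v$} if, for some $L$, the lineages of $L$ in these two strips both contain $v$ and use the same edges from $\nu_L$ up to $v$. The links divide $A(v)$ into intervals, called the \emph{runs} of $v$. A marked node has a single run, consisting of all strips. We give the root this single run as well.

The nodes of $G^\circ$ are the pairs $(v,I)$ with $I$ a run of $v$. Let $e$ be an edge from $u$ to $v$, and let $I$ be a run of $v$. The strips of $I$ in which $v$ chooses $e$ form an interval $I_e$. These strips belong to $A(u)$ and consecutive ones are linked at $u$, unless $u$ is the root. So if $I_e$ is nonempty, it lies in one run $I'$ of $u$. In that case we add an edge $e_I$ from $(u,I')$ to $(v,I)$.

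The graph $G^\circ$ is acyclic, and each non-root node has an incoming edge. A node $(v,I)$ has two only if $I$ contains both $\theta$ and $\theta+1$, where $\theta$ is the threshold of $v$. This happens for at most one run of $v$, and that copy keeps the threshold and the names left and right. Mark the unique copy of each marked node. Then $G^\circ$ is a template.

By induction along a lineage, the lineage of $L$ in strip $i$ of $G^\circ$ is the copy of its lineage in $G$ that passes through the runs containing $i$. Consequently
\[
D_i(e_I)=D_i(e)\ne\emptyset\quad\text{for } i\in I_e,
\qquad D_i(e_I)=\emptyset\quad\text{for } i\notin I_e .
\]
With $h(e_I)=h(e)$, every layout valid for $G$ is valid for $G^\circ$. If $i,i+1\in I_e$, a path $L$ that links them at $v$ lies in both $D_i(e_I)$ and $D_{i+1}(e_I)$. So $G^\circ$ is tight.
\end{proof}

\begin{lemma}\label{lem:move}
Let $\sigma$ be a valid layout for a tight template, and let $c$ be the first site in strip $i+1$, where $i\ge1$. Let $\sigma'$ be obtained by moving $c$ to strip $i$. If $\sigma'$ is valid on the sites up to and including $c$, then $\sigma'$ is valid.
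\end{lemma}

\begin{proof}
Let $h$ be a choice of rows for $\sigma$, and let $h'$ be one for $\sigma'$ on the sites up to $c$. All conditions that mention no row $h(e)$ hold for $\sigma'$. The remaining conditions can be met for each port separately. Let $e$ be a port of $K$.

\smallskip
\noindent\textbf{Case I.} $D_i(e)=\emptyset$. In its new strip, $c$ places no condition on $e$, so we keep $h(e)$.

\smallskip
\noindent\textbf{Case II.} $D_i(e)\ne\emptyset$ and $D_{i+1}(e)=\emptyset$. By tightness, $D_j(e)=\emptyset$ for all $j>i$. No site after $c$ places a condition on $e$, so we use $h'(e)$.

\smallskip
\noindent\textbf{Case III.} Both sets are nonempty. We keep $h(e)$, which meets the conditions from all sites other than $c$. If $c$ does not lie on $K$, there is nothing more to check. Otherwise, tightness gives a witness $L\in D_i(e)\cap D_{i+1}(e)$. Applying (T2) to both layouts gives $h(e)[c]=L[c]=h'(e)[c]$. So $h(e)$ meets the new conditions from $c$, because $h'(e)$ does.
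\end{proof}

The \emph{scan} of a set $C$ with a template reads the sites of $C$ from left to right, starting in strip $1$. It \emph{accepts} the next site into the current strip if the layout built so far remains valid. Otherwise it \emph{rejects} the site, moves to the next strip, and tries the same site again. It \emph{fails} if it rejects a site in strip $k+1$, and it \emph{succeeds} if it places every site.

\begin{lemma}\label{lem:scan}
If some template has a valid layout of $C$, then the scan of $C$ succeeds with some member of $\mathcal F$.
\end{lemma}

\begin{proof}
Among the layouts of $C$ that are valid for some template, choose $\sigma$ to minimize $\sum_c\sigma(c)$. No empty strip $i$ precedes a nonempty one. Otherwise we could subtract one from all values of $\sigma$ greater than $i$, and from all thresholds at least $i$, without changing the lineages of any site. So $\sigma$ starts at $1$ and increases in steps of at most one.

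By Lemma~\ref{lem:family}, $\sigma$ is valid for a tight template $G\in\mathcal F$. We claim that the scan with $G$ reproduces $\sigma$. Suppose it has done so before site $c$, and is in strip $i$. If $\sigma(c)=i$, it accepts $c$. If $\sigma(c)=i+1$, it must reject $c$ in strip $i$, since otherwise Lemma~\ref{lem:move} would give a valid layout with a smaller sum. It then accepts $c$ in strip $i+1$.
\end{proof}

\begin{lemma}\label{lem:witness}
If the scan of $\CC$ with a template $G$ fails, one can find a set $Q_G$ of at most $2k+2$ sites such that the scan of every $C\supseteq Q_G$ with $G$ fails.
\end{lemma}

\begin{proof}
The scan makes $k+1$ rejections. By Lemma~\ref{lem:pairs}, each is caused by the rejected site together with at most one earlier site. Let $Q_G$ consist of these sites.

By induction, the scan of $C$ makes the same decisions as the scan of $\CC$ at every site of $C$. No rejection occurs at an omitted site, so omitting it does not change the current strip. An acceptance is repeated because restrictions of valid layouts are valid. A rejection is repeated because the sites that caused it are present, in the same strips.
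\end{proof}

\begin{corollary}\label{cor:test}
In time $(k+w+1)^{O(k+w)}(nm)^{O(1)}$ one can find either a $k$-ARG for $S$, or a set $Q(\Phi)$ of $(k+w+1)^{O(k+w)}$ sites with the following property. For every $U\supseteq Q(\Phi)$, every $k$-ARG for $S|U$ fails to follow some edge of $\Phi$ that carries a site of $Q(\Phi)$.
\end{corollary}

\begin{proof}
Scan $\CC$ with each member of $\mathcal F$. If a scan succeeds, apply Lemma~\ref{lem:sound}. Otherwise let $Q(\Phi)=\bigcup_{G\in\mathcal F}Q_G$. By Lemmas~\ref{lem:witness} and~\ref{lem:scan}, no template has a valid layout of $Q(\Phi)$. Now apply Lemma~\ref{lem:complete} with $C=Q(\Phi)$.
\end{proof}

\section{Constructing ARGs and Obstruction Sets}\label{sec:search}

When Corollary~\ref{cor:test} does not produce an ARG, it produces a bounded set of edges that the exceptional edges of any solution must hit. We branch on this set.

\begin{lemma}\label{lem:search}
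Let $\Phi$ be an increasing path system for $S$ with $O(k)$ paths, and let $d=O(k)$. In time $2^{O(k^2\log k)}(nm)^{O(1)}$ one can find either a $k$-ARG for $S$, or a set $W$ of $2^{O(k^2\log k)}$ sites with the following property. For every $U\supseteq W$, every $k$-ARG for $S|U$ fails to follow more than $d$ of the edges of $\Phi$ that carry sites of $U$.
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:test} to $\Phi$, and stop if it returns an ARG. Otherwise, for each edge $g$ carrying a site of $Q(\Phi)$, repeat the procedure on $\Phi-g$. This is an increasing path system with one more path. Do not branch further once $d$ edges have been deleted.

Every system examined has $O(k)$ paths. The search tree therefore has degree $2^{O(k\log k)}$ and depth $O(k)$. If no ARG is found, let $W$ be the union of the sets $Q(\Phi')$ over all systems $\Phi'$ examined. This gives the bounds on time and size.

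Let $N$ be a $k$-ARG for $S|U$, where $U\supseteq W$. Let $Z$ be the set of edges of $\Phi$ that carry sites of $U$ and are not followed by $N$, and suppose $|Z|\le d$. Choose a largest $Y\subseteq Z$ such that $\Phi-Y$ was examined. By Corollary~\ref{cor:test}, some edge $g\in Z\setminus Y$ carries a site of $Q(\Phi-Y)$. Then $|Y|<d$, so $\Phi-Y-g$ was examined too. This contradicts the choice of $Y$.
\end{proof}

It remains to find an initial path system. We take it from a solution for one row fewer, as in the iterative compression method of Reed, Smith and Vetta \cite{RSV04}.

\begin{proof}[Proof of Theorems~\ref{thm:fpt} and~\ref{thm:local}]
We describe a recursive algorithm that returns a $k$-ARG or reports that none exists. In the rooted problem, every negative answer comes with an obstruction set of size $2^{O(k^2\log k)}$.

First delete trivial sites until $S$ is reduced. An ARG for the reduced input lifts to the original one, and an obstruction set remains an obstruction set. If no site is left, a single node is a solution.

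Otherwise $S$ has at least two rows. Choose a row $x$ and run the algorithm on $S\setminus\{x\}$. A negative answer, with its obstruction set, applies to $S$ as well. So suppose we obtain a $k$-ARG $N'$ for $S\setminus\{x\}$, and make it tidy.

Each pendant row $y$ of $N'$ is the only row of $S\setminus\{x\}$ with the derived state at some site $c_y$. Since $S$ is reduced, $x$ has that state too, so $y$ is a partner of $x$. If there are more than $10k+4$ pendant rows, then $S$ has no $k$-ARG by Lemma~\ref{lem:partners}. In the rooted problem, let $U$ then consist of $10k+5$ of the sites $c_y$. On $U$, the row $x$ is all ones and the chosen rows $y$ are the unit vectors. So $S|U$ is reduced and $x|U$ has at least $10k+5$ partners. By Lemma~\ref{lem:partners}, $U$ is an obstruction set.

Now suppose there are at most $10k+4$ pendant rows. Let $\Phi$ be $\Phi(N')$ together with the one-row path $x$. By Lemma~\ref{lem:paths}, this is a path system for $S$ with $w\le25k+10$ paths. Put
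\[
d=4(3w+5k+1).
\]

\noindent\textbf{Case I. The rooted problem.} Here $\Phi$ is increasing. Apply Lemma~\ref{lem:search}, and return the ARG if one is found. Otherwise let $U$ consist of $W$ and the sites given by Lemma~\ref{lem:separate} for all pairs of paths of $\Phi$. Then $|U|=2^{O(k^2\log k)}$. We claim that $U$ is an obstruction set.

Rows of different paths differ on $U$. Two rows of one path agree on $U$ exactly when no edge between them carries a site of $U$. So contracting the edges that carry no site of $U$ gives an increasing path system $\Phi_U$ for $S|U$, with $w$ paths.

Suppose $S|U$ has a $k$-ARG, and take a tidy one, $N$. A pendant row of $N$ is the only row of $S|U$ with state $1$ at some site, so it is the last row of its path in $\Phi_U$. Hence $N$ has at most $w$ pendant rows, and $\Phi(N)$ has at most $5k+2w+1$ paths. By Lemma~\ref{lem:two}, all but at most $d$ edges of $\Phi_U$ belong to $\Phi(N)$. Shared edges have the same direction, since both systems are increasing. So $N$ follows all but at most $d$ of the edges of $\Phi$ that carry sites of $U$. This contradicts Lemma~\ref{lem:search} and proves the claim.

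\smallskip
\noindent\textbf{Case II. The unrooted problem.} For each row $z$ in turn, rename the states so that $z=\zero$. Delete from $\Phi$ every edge whose ends are incomparable, and both edges of every three-row subpath that is not monotone. What remains can be directed to form an increasing path system $\Phi_z$. If at most $3d$ edges were deleted, apply Lemma~\ref{lem:search} to $\Phi_z$ and $d$. Return any ARG found, with the original state names restored. If none is found for any $z$, report that none exists.

To see that this is correct, suppose $S$ has a tidy $k$-ARG $N$. Let $z$ be the first row in a topological order of $N$. By Lemma~\ref{lem:paths}, $\Phi(N)$ has at most $5k+1$ paths, and it is increasing after the renaming. Let $Z$ be the set of edges of $\Phi$ that are not in $\Phi(N)$. By Lemma~\ref{lem:two}, $|Z|\le d$.

An edge of $\Phi(N)$ has comparable ends, and two adjacent edges of $\Phi(N)$ form a monotone path. So every deleted edge belongs to $Z$ or is adjacent to an edge of $Z$, and at most $3d$ edges are deleted. Moreover, $N$ follows every edge of $\Phi_z$ outside $Z$. Taking $U=\CC$ shows that the second outcome of Lemma~\ref{lem:search} is impossible, so an ARG is found.

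\smallskip
Each call makes one recursive call on fewer rows and applies Lemma~\ref{lem:search} at most $n$ times. All other work is polynomial. This proves Theorem~\ref{thm:fpt}. The obstruction sets give one direction of Theorem~\ref{thm:local}, and the other direction follows by restricting labels.
\end{proof}

\section{Conflict Hypergraphs for $k$ Recombinations}\label{sec:conflict}

In this section the problem is rooted. By analogy with the hypergraph of \cite{LGS11}, define the \emph{$k$-conflict hypergraph} of $S$ to have the sites as vertices and the minimal obstruction sets as edges. For $k=0$ it is the usual rooted conflict graph. By Theorem~\ref{thm:local}, its edges have at most $f(k)$ vertices. Deleting a set of sites leaves an input with a $k$-ARG exactly when that set meets every edge. The number of rows needed to exhibit a conflict is bounded too.

\begin{corollary}\label{cor:matrix}
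A binary matrix with no $k$-ARG has a submatrix with no $k$-ARG on at most $f(k)$ sites and $f(k)+k+2$ rows. Hence, for each $k$, the matrices with a $k$-ARG are characterized by finitely many forbidden submatrices with ordered columns.
\end{corollary}

\begin{proof}
Take an obstruction set $U$ with $|U|\le f(k)$. A $k$-ARG on $U$ has at most $|U|+k+1$ distinct labels, since each new label after the root's needs a mutation or a recombination. This is the haplotype bound of \cite{MG03}. If $S|U$ has at least $|U|+k+2$ rows, keep any $|U|+k+2$ of them. Otherwise keep them all.
\end{proof}

Sequencing errors can imitate recombination, so it is natural to allow a few of each \cite{ILJH21}. Call the deletion of a site, the deletion of a row, or the change of one entry a \emph{correction}.

\begin{corollary}
Deciding whether at most $q$ corrections turn a binary matrix into one with a $k$-ARG is fixed parameter tractable in $k+q$. The same holds if only some of the three kinds of correction are allowed.
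\end{corollary}

\begin{proof}
If the matrix has a $k$-ARG, accept. Otherwise reject if $q=0$, and if $q>0$ find a submatrix as in Corollary~\ref{cor:matrix}. Any solution must delete one of its sites, delete one of its rows, or change one of its entries. Branch on the allowed choices and decrease $q$ by one. The search tree has degree $2^{O(k^2\log k)}$ and depth at most $q$, and each node is handled by Theorems~\ref{thm:fpt} and~\ref{thm:local}.
\end{proof}

\section{Conclusion}

Minimizing single-crossover recombinations is fixed parameter tractable in their number, with or without a known ancestral sequence. When that sequence is known, the gamete condition is the first of a series of local tests, one for each $k$.

Several questions remain. We have not proved a bounded test for the unrooted problem. Our algorithm tries $n$ choices of the row $z$, and different choices may be refuted by different sites. There is also a wide gap between our bound on $f(k)$ and the lower bound of Example~\ref{ex:lower}, and our constants are too large for direct use. Finally, it would be interesting to treat three state characters, or to count a gene conversion as one event. In the latter case the proof of Lemma~\ref{lem:family} breaks down, because the two breakpoints of one event may fall in different runs.

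\end{document}
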